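# Vertex-connectivity certificates by a single union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi and Shah proved that the union of spanning forests of $O(k^2\log n)$ random induced subgraphs, each keeping every vertex with probability $1/k$, is with high probability a certificate of $k$-vertex-connectivity with $O(kn\log n)$ edges. This gives a nearly space-optimal algorithm for vertex connectivity in dynamic streams. We prove their theorem in under a page, for the same algorithm with the same constants. The idea is to take the union bound over sets of crossing edges rather than over separators. The proof uses no disjoint paths, and its correctness part uses no concentration inequality.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n\ge2$ vertices, and let $k\ge1$ be an integer. The graph is *$k$-vertex-connected* if $n>k$ and $G-X$ is connected for every set $X$ of fewer than $k$ vertices. A spanning subgraph $H$ is a *certificate* if $H$ is $k$-vertex-connected exactly when $G$ is. Parallel edges affect neither this notion nor spanning forests, so we identify a multigraph with its underlying simple graph.

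> **Algorithm.** For $i=1,\dots,r$, independently form $V_i\subseteq V$ by keeping each vertex independently with probability $1/k$. Let $T_i$ be any spanning forest of $G[V_i]$. Output the graph $H=T_1\cup\dots\cup T_r$ on the vertex set $V$.

### Previous work

The algorithm is due to Guha, McGregor and Tench [GMT15]. Dinitz and Krauthgamer [DK11] had used similar sampling for fault-tolerant spanners. The analysis in [GMT15] decides $k$-vertex-connectivity in dynamic streams in $\widetilde O(k^2n)$ space.

Assadi and Shah [AS23, Theorem 1] proved that $r=200k^2\ln n$ rounds give, with high probability, a certificate with $O(kn\log n)$ edges. They deduced a streaming algorithm using $O(kn\log^4n)$ bits, nearly matching the $\Omega(kn)$ lower bound of Sun and Woodruff [SW15]. Their method has since been adapted to edge connectivity [GS24] and to digraphs [CCLT26]. Theirs is the simplest previous proof of the theorem that we know of.

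The difficulty is that there are about $n^k$ candidate separators, whereas a given edge is missed by all the samples with probability as large as $n^{-O(1)}$. Assadi and Shah overcome this with two separate arguments.

* If $s$ and $t$ are joined by $2k$ disjoint paths, they fix a separator $X$ and $k$ paths avoiding it. They split each path into its first edge, middle and last edge. They apply a Chernoff bound to the number of rounds avoiding $X$, and a conditional one to the number of these rounds containing $s$. They then show that each of the three pieces survives in more than two thirds of the paths.
* If the ends of an edge are joined by fewer than $2k$ disjoint paths, they take a small separator, whose existence is Menger's theorem. They show that some round isolates the edge.

### What is new

We give a new proof of the theorem, in the following form.

**Theorem 1.** *Let $c\ge1$ and $r\ge6(c+3)k^2\ln n$. With probability at least $1-3n^{-c}$ over $V_1,\dots,V_r$, the following hold for every choice of the forests $T_i$.*

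*(a) For every $X\subseteq V$ with $|X|<k$, the graphs $H-X$ and $G-X$ have the same components. In particular, $H$ is a certificate.*

*(b) $|E(H)|\le\sum_i|V_i|\le 2rn/k$.*

For $r=\lceil200k^2\ln n\rceil$ we may take $c=30$, and (b) gives $O(kn\log n)$ edges. This is the main theorem of [AS23].

The proof of (a) has one probability estimate and one union bound. To each cut we attach a test consisting of a separator and $j\le k$ of the cut's edges. A test with $j$ edges fails with probability at most $n^{-(c+3)j}$, and only $n^{3j}$ such tests are needed.

Section 2 is the complete proof. Section 3 derives the consequences stated in [AS23], and Section 4 records two extensions.

**Credit for ideas.** That a sample avoiding $X$ simulates the deletion of $X$ is the idea behind [DK11, GMT15, AS23]. Balancing the number of cuts of each size against their failure probability is familiar from Karger's work on edge sampling [K99], although we need no cut-counting theorem. The two lines of our count in Step 3 replace the low- and high-connectivity arguments of [AS23].

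## 2. Proof of Theorem 1

For disjoint $X,S\subseteq V$, let $\delta(X,S)$ be the set of edges of $G-X$ with exactly one end in $S$. Call a nonempty edge set $C$ a *cut* if $C=\delta(X,S)$ for some $X,S$ with $|X|<k$.

For (a), it suffices to show that **$H$ contains an edge of every cut**. Indeed, let $|X|<k$ and let $S$ be the vertex set of a component of $H-X$. Then $H$ has no edge in $\delta(X,S)$, so $\delta(X,S)$ must be empty. Hence $S$ is also a component of $G-X$.

A cut is just a set of edges, and many pairs $(X,S)$ may produce it. Before sampling, fix for each cut $C$:

* one pair $(X_C,S_C)$ with $|X_C|<k$ and $C=\delta(X_C,S_C)$;
* one subset $F_C\subseteq C$ of size $\min\{|C|,k\}$.

The *test* of $C$ is the pair $(X_C,F_C)$. A test $(X,F)$ *passes* if some $V_i$ is disjoint from $X$ and contains both ends of some edge of $F$.

**Step 1. If the test of $C$ passes, then $H$ contains an edge of $C$.**

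Suppose $V_i$ avoids $X_C$ and contains both ends of $uv\in F_C$. Then $T_i$ contains a path from $u$ to $v$. This path lies in $G-X_C$ and has exactly one end in $S_C$, so it uses an edge of $C$.

**Step 2. A test $(X,F)$ with $|F|=j$ fails with probability at most $n^{-(c+3)j}$.**

Consider one round. A given edge lies inside $V_i$ with probability $k^{-2}$. Two distinct edges span at least three vertices, so both lie inside $V_i$ with probability at most $k^{-3}$. By inclusion–exclusion and $j\le k$, some edge of $F$ lies inside $V_i$ with probability at least
$$
\frac{j}{k^2}-\binom j2\frac1{k^3}\ \ge\ \frac{j}{2k^2}.
$$
No edge of $F$ touches $X$, so the event $V_i\cap X=\emptyset$ is independent of this one. Its probability is at least $(1-1/k)^{k-1}\ge 1/e>1/3$ (and is $1$ if $k=1$). The rounds are independent, so the test fails with probability at most
$$
\Bigl(1-\frac{j}{6k^2}\Bigr)^r\le e^{-rj/(6k^2)}\le n^{-(c+3)j}.
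$$

**Step 3. There are at most $n^{3j}$ distinct tests with $j$ edges.**

* If $j<k$, then $F_C=C$, so $F_C$ determines $X_C$. There are at most $n^{2j}$ choices of $F_C$.
* If $j=k$, there are at most $n^{2k}$ choices of $F_C$ and at most $\sum_{i<k}n^i\le n^k$ choices of $X_C$.

By Steps 2 and 3, the probability that any test fails is at most
$$
\sum_{j=1}^k n^{3j}\,n^{-(c+3)j}\le 2n^{-c}.
$$
If all tests pass, Step 1 gives (a), however the forests are chosen.

**Size.** The forest $T_i$ has at most $|V_i|$ edges. The sum $Z=\sum_i|V_i|$ is binomial with $rn$ trials and mean $\mu=rn/k\ge 3c\ln n$. By Markov's inequality,
$$
\Pr[Z\ge2\mu]\le \frac{\mathbb E\,2^Z}{4^{\mu}}=\frac{(1+1/k)^{rn}}{4^\mu}\le (e/4)^\mu\le e^{-\mu/3}\le n^{-c}.
$$
This gives (b). The total failure probability is at most $3n^{-c}$. ∎

## 3. Consequences

### Separators and pairwise connectivity

Assadi and Shah also state that $H$ preserves all vertex cuts of size less than $k$, and all pairwise connectivities up to $k$. The first statement is contained in (a). The second follows from (a) deterministically.

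Let $\kappa_G(s,t)$ be the maximum number of internally vertex-disjoint $s$–$t$ paths in $G$. Since the next statement concerns disjoint paths, we use Menger's theorem, here and nowhere else. It says that for nonadjacent $s,t$, the number $\kappa_G(s,t)$ is the minimum size of a subset of $V\setminus\{s,t\}$ separating $s$ from $t$.

**Corollary 2.** *If (a) holds, then $\min\{k,\kappa_H(s,t)\}=\min\{k,\kappa_G(s,t)\}$ for all $s\ne t$.*

*Proof.* Since $H\subseteq G$, we need only rule out that $\ell:=\kappa_H(s,t)<\min\{k,\kappa_G(s,t)\}$.

If $st\notin E(H)$, some $\ell$ vertices separate $s$ from $t$ in $H$. By (a) they do so in $G$, contradicting $\kappa_G(s,t)>\ell$.

If $st\in E(H)$, delete this edge from $H$ and $G$ to obtain $H'$ and $G'$. Some set $X$ of $\ell-1$ vertices separates $s$ from $t$ in $H'$. It does not separate them in $G'$, because $\kappa_{G'}(s,t)\ge\ell$. So some edge $uv$ of $G'-X$ joins two different components of $H'-X$.

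As $uv\neq st$, we can pick $w\in\{s,t\}\setminus\{u,v\}$. Put $Y=X\cup\{w\}$. Then $u$ and $v$ are adjacent in $G-Y$ but disconnected in $H-Y\subseteq H'-X$. Since $|Y|=\ell<k$, this contradicts (a). ∎

### Dynamic streams

A dynamic stream presents $G$ as a sequence of edge insertions and deletions. As usual, multiplicities are nonnegative and polynomially bounded. We follow the implementation in [AS23], which uses this result of Ahn, Guha and McGregor [AGM12]:

> A spanning forest of an $N$-vertex graph can be computed in one pass over a dynamic stream, with failure probability at most $\eta$, using $O(N\log^3(N/\eta))$ bits.

**Corollary 3** ([AS23, Theorem 2]). *For every constant $c\ge1$, a certificate of $k$-vertex-connectivity can be computed in one pass over a dynamic stream, with probability at least $1-4n^{-c}$, using $O(kn\log^4n)$ bits.*

*Proof.* Assume $k<n$, since otherwise the edgeless graph is a certificate. Let $r=\lceil6(c+3)k^2\ln n\rceil$. Draw the sets $V_i$ before the stream, aborting if their total size exceeds $2rn/k=O(kn\log n)$. Storing them takes $O(kn\log^2n)$ bits.

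Run the spanning forest algorithm on each $G[V_i]$ with $\eta=n^{-c}/r$. This takes $O(\sum_i|V_i|\log^3n)=O(kn\log^4n)$ bits. All runs succeed except with probability at most $n^{-c}$. Now apply Theorem 1. ∎

## 4. Two extensions

Neither extension is needed for the results above.

**Three-wise independence suffices.** Keep the rounds independent, but within each round sample the vertices only 3-wise independently, with probability $p=1/(2k)$. In Step 2, subtract the probability that $V_i$ contains both an edge of $F$ and a vertex of $X$. One round then passes the test with probability at least
$$
jp^2-\binom j2p^3-j|X|p^3\ \ge\ jp^2\Bigl(1-\frac14-\frac12\Bigr)=\frac{j}{16k^2}.
$$
So for $r\ge16(c+3)k^2\ln n$, the conclusion of Step 2 holds, and Steps 1 and 3 are unchanged. For the size, $2^x\le1+x$ on $[0,1]$ gives $\mathbb E\,2^{Z/n}\le e^{rp}$. Hence $\Pr[Z\ge2rpn]\le(e/4)^{rp}\le n^{-c}$, and both conclusions of Theorem 1 hold with the same probability.

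**Digraphs.** Let $G$ be a digraph, and let $T_i$ be any spanning subgraph of $G[V_i]$ with the same reachability relation, as in [CCLT26]. Define $\delta(X,S)$ as the set of arcs of $G-X$ leaving $S$. A cut contains no two opposite arcs, so any two of its arcs still span at least three vertices. Steps 1–3 therefore apply, with a directed path in Step 1. Now take $S$ to be the set reachable from a given vertex in $H-X$. It follows that, with probability at least $1-2n^{-c}$, the digraphs $H-X$ and $G-X$ have the same reachability relation for all $|X|<k$.
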